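\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{ass}{(A1)}
\newtheorem*{ass2}{(A2)}
\newtheorem*{ass3}{(A3)}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Oh}{\mathcal{O}}

\title{A Short Proof of the Weakly 1-Stable Limit Law for Records and
Cuttings in Split Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Holmgren proved that the number of records in a random split tree,
which has the same law as the number of random cuts that destroy the tree,
has a weakly 1-stable limit after normalization. We give a short proof of
this theorem, with all its constants, directly from the definition of the
tree. A crude second moment bound reduces the problem to a sum over the
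first $\Oh(\ln\ln n)$ levels. The characteristic function of this sum is
then found from one telescoping identity. The main tools are the key renewal
theorem and Rosenthal's inequality; no earlier limit theorem on split trees
is used.}
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

Attach i.i.d.\ continuously distributed labels $\lambda_v$ to the vertices
of a finite rooted tree $T$. A vertex is a \emph{record} if no ancestor has
a smaller label. We write $X_v(T)$ for the number of records, and $X_e(T)$
for the corresponding number when the edges are labelled instead. Janson
\cite{jan2} observed that these variables are distributed as the numbers of
random vertex cuts and edge cuts in the procedure of Meir and Moon
\cite{Moon}, in which only the component of the root is kept after each cut.

For the complete binary tree, Janson \cite{jan1} approximated the number of
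records by a sum of independent variables and applied the limit theorem for
triangular arrays. Holmgren extended this method to binary search trees
\cite{bst} and then to the split trees of Devroye \cite{devroye} in
\cite{holmgren}, using the estimates of the companion paper
\cite{holmgren2}. The same method was later applied to percolation on split
trees \cite{BCH}. For random recursive trees there is a 1-stable limit with
a short proof \cite{iksanov}, but that proof rests on a splitting property
which split trees lack. \emph{Our purpose is to give a short and
self-contained proof of the main theorem of \cite{holmgren}.}

\medskip
\textbf{The split tree.} Fix integers $b\ge2$, $s\ge1$, $0\le s_0\le s$ and
$s_1\geq0$ with $bs_1\le s+1-s_0$. Let $\mathcal V=(V_1,\dots,V_b)$ be a
random probability vector, each of whose components is distributed as a
variable $V$. Every vertex $v$ of the infinite $b$-ary tree has children
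$v1,\dots,vb$ and carries an independent copy
$\mathcal V_v=(V_{v,1},\dots,V_{v,b})$ of $\mathcal V$. The root $o$ receives
$n_o=n$ balls. A vertex that receives $n_v\le s$ balls keeps them all. If
$n_v>s$, it keeps $s_0$ balls, and its children receive
\begin{equation}\label{split}
(n_{v1},\dots,n_{vb})\sim(s_1,\dots,s_1)+
\mathrm{Multinomial}(n_v-s_0-bs_1;\mathcal V_v).
\end{equation}
The split tree is $T^n=\{v:n_v>0\}$. Given the construction down to some
level, the subtrees $T_v$ rooted at that level are independent and
distributed as $T^{n_v}$.

Equivalently, the balls can be inserted one at a time \cite{devroye}. A new
ball descends according to the split vectors until it meets a vertex with
$n_v\le s$. It stays there if $n_v<s$, and otherwise the $s+1$ balls are
distributed from $v$ by the rule above.

\subsection{Assumptions and Known Facts for Split Trees}

Let $d(v)$ be the depth of $v$. Let $N$ be the number of vertices of $T^n$,
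let $\Upsilon(T^n)$ be the sum of their depths, and let $\Psi(T^n)$ be the
sum of the depths of the balls. Put
\[
\mu:=b\E(-V\ln V),\qquad \sigma^2:=b\E(V\ln^2V)-\mu^2 .
\]
The assumptions of \cite{holmgren} are the following.

\begin{ass}
Almost surely $0<V<1$, and $-\ln V$ is non-lattice.
\end{ass}
\begin{ass2}
The sequence $n^{-1}\E\Psi(T^n)-\mu^{-1}\ln n$ converges.
\end{ass2}
\begin{ass3}
There are $\alpha,\epsilon>0$ such that
$\E N=\alpha n+\Oh(n/\ln^{1+\epsilon}n)$.
\end{ass3}

Broutin and Holmgren \cite{BH} showed that (A2) follows from (A1). We never
use (A2). The theorem involves the constant $\zeta$ defined by
\begin{equation}\label{zeta}
\E\Upsilon(T^n)=\alpha\mu^{-1}n\ln n+\zeta n+o(n).
\end{equation}
Its existence is known \cite{holmgren2,BH}, and we reprove it in
Lemma~\ref{lemzeta}.

\subsection{The Main Theorem}

\begin{thm}[Holmgren \cite{holmgren}]\label{thm}
Assume (A1) and (A3), and let
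\[
C_n:=\frac{\alpha n}{\mu^{-1}\ln n}+\frac{\alpha n\ln\ln n}{\mu^{-1}\ln^2n}
-\frac{\zeta n}{\mu^{-2}\ln^2n}.
\]
Then, as $n\to\infty$,
\[
\big(X_v(T^n)-C_n\big)\Big/\frac{\alpha n}{\mu^{-2}\ln^2n}
\stackrel{d}{\longrightarrow}-W,
\]
where $W$ has the weakly 1-stable law given by
\[
\E e^{itW}=\exp\Big(-\frac{\mu^{-1}}2\pi|t|+it\big(C-\mu^{-1}\ln|t|\big)\Big).
\]
Here, with $\gamma$ denoting Euler's constant,
\[
C:=-\mu^{-1}\ln\mu^{-1}+2\mu^{-1}-\mu^{-2}\sigma^2-\mu^{-1}\gamma
-\frac{\sigma^2-\mu^2}{2\mu^2}.
\]
The same convergence holds with $X_e(T^n)$ in place of $X_v(T^n)$.
\end{thm}

\begin{rem}
In the statement in the arXiv version of \cite{holmgren}, the last
denominator of $C_n$ is printed as $\mu^{-1}\ln^2n$. This is a misprint: the
proof there has $\mu^{-2}\ln^2n$, as above. With the printed centering, the
theorem holds with $C+\zeta(1-\mu^{-1})/\alpha$ in place of $C$.
\end{rem}

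\begin{rem}
From \cite{jan1,bst,holmgren} we take the idea of cutting the tree at a
depth of order $\ln\ln n$, and of approximating the effect of the labels
above the cut by a sum with one term for each vertex. The rest is shorter
for three reasons.
\begin{enumerate}
\item Below the cut we average over the labels and the subtrees
\emph{together}. The bound $X_v\le N$ then controls the variance, so no
covariances of records have to be computed. Only expectations of depth
functionals are needed, and no concentration results for $N$ or $\Upsilon$.
\item These expectations all come from one Markov chain
(Lemma~\ref{lemdepth}), together with \eqref{zeta}.
\item The conditions for triangular arrays, which need three mean
computations and three variance computations in \cite{holmgren}, are
replaced by the single identity \eqref{telescope}.
\end{enumerate}
\end{rem}

\begin{rem}
Several other ingredients have precedents. The size-biased random walk is
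used in \cite{devroye}, and renewal theory is applied to split trees in
\cite{holmgren2}. A bound on the increments of the mean path length, as in
Lemma~\ref{lemzeta}, is also used in \cite{BH}. Markov chains of subtree
sizes go back to Bruhn; see Munsonius \cite{munsonius}. The last step of our
proof is a law of large numbers of the type proved by Nerman \cite{nerman}
for general branching processes. We prove it by the standard device of
building a martingale from a solution of a Poisson equation.
\end{rem}

\subsection{Subtrees and Renewal Theory}

Throughout, $K$ denotes a constant that may change from line to line. We
write $\E_k$ for expectation in $T^k$, and $n_1,\dots,n_b$ for the numbers
of balls received by the children of the root.

\subsubsection{Subtrees}

Define $P_o:=1$ and $P_{vj}:=P_vV_{v,j}$. Then $P_v$ is the sum of the
values at the children of $v$, and $\sum_{d(v)=d}P_v=1$ for each $d$. Let
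$H_n$ be the height of $T^n$.

\begin{Lemma}\label{lemsub}
There is $\rho\in(0,1)$ such that, for all $n\geq1$, $d\geq0$ and $v$,
\begin{gather}
\E|n_v-nP_v|\le Kd(v)\sqrt n,\label{close}\\
\E\sum_{d(v)=d}n_v(n_v-1)\le\rho^dn^2,\qquad
\E\sum_{d(v)=d}P_v^2\le\rho^d,\label{squares}\\
\E H_n^2\le K\ln^2(n+1),\qquad \E N^2\le Kn^2\ln^2(n+1).\label{height}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{split}, $\E|n_{vj}-n_vV_{v,j}|\le K\sqrt n$, and \eqref{close}
follows by induction on $d(v)$.

For $k\ge2$ the ratio $\E_k\sum_jn_j(n_j-1)/(k(k-1))$ is less than 1,
because with positive probability no child receives all $k$ balls. As
$k\to\infty$ it tends to $b\E V^2<1$. Let $\rho<1$ be its supremum.
Iteration over the levels gives \eqref{squares}.

A vertex with a child in $T^n$ has $n_v\ge2$, so $\Prob(H_n>d)\le\rho^dn^2$.
Each level has at most $n$ vertices, so $N\le n(H_n+1)$. This gives
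\eqref{height}.
\end{proof}

\subsubsection{The Classical Results That We Use}

Define the law of a positive variable $\xi$ by
\begin{equation}\label{xi}
\E f(\xi)=\E\sum_{j=1}^bV_jf(-\ln V_j).
\end{equation}
It is non-lattice, has mean $\mu$ and variance $\sigma^2$, and has all
moments. Let $S_0=0,S_1,S_2,\dots$ be a random walk with steps distributed
as $\xi$.

We use the key renewal theorem \cite[Sections XI.1 and XI.9]{feller} in the
following form. If $z:\mathbb R\to\mathbb C$ is continuous and
$z(y)=\Oh((1+|y|)^{-1-\epsilon})$, then
$Uz(y):=\sum_{d\ge0}\E z(y-S_d)$ is bounded on $\mathbb R$, and
\begin{equation}\label{KRT}
\lim_{y\to\infty}Uz(y)=\mu^{-1}\int_{-\infty}^{\infty}z(y)\,dy .
\end{equation}
We also use Rosenthal's inequality \cite[Theorem 2.12]{HH}: for martingale
differences $\delta_q$ with conditional variances $\sigma_q^2$,
\begin{equation}\label{rosenthal}
\E\Big(\sum_q\delta_q\Big)^6\le
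K\,\E\Big(\sum_q\sigma_q^2\Big)^3+K\sum_q\E\delta_q^6 .
\end{equation}
Finally, we need the standard integral \cite[Lemma 14.11]{sato}
\begin{equation}\label{stable}
\int_0^\infty\big(e^{itx}-1-itx\mathbf 1[x<1]\big)\frac{dx}{x^2}
=-\frac\pi2|t|-it\ln|t|+it(1-\gamma).
\end{equation}

\section{Proofs}

\subsection{Notation}

We may assume that the labels are exponential with mean 1, and that all
vertices of the infinite tree are labelled. We write $o_p(c_n)$ for a random
variable that tends to 0 in probability after division by $c_n$. Put
\[
m:=\mu^{-1}\ln n,\qquad \ell(x):=(1+\ln x)^{-1-\epsilon},\qquad
a_k:=\E_kN .
\]
By (A3), $a_k=\alpha k(1+\Oh(\ell(k)))$ for $k\ge1$, and $a_k/k$ is bounded
away from 0 and $\infty$. We will use that $x\ln^p(1/x)$, for an integer
$p\geq0$, is H\"older continuous with exponent $1/2$ on $[0,1]$; indeed, its
derivative is square integrable.

The number of vertices on the path from the root to a typical vertex of
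$T^k$ is described by a variable $\tau_k\ge1$, whose law is defined by
\begin{equation}\label{tau}
a_k\,\E f(\tau_k)=\E\sum_{v\in T^k}f(d(v)+1).
\end{equation}

\subsection{The depth of a typical vertex}

\begin{Lemma}\label{lemdepth}
As $n\to\infty$,
\[
\E(\tau_n-m)^2=\mu^{-2}\sigma^2m+\Oh(\sqrt m),\qquad
\E(\tau_n-m)^6=\Oh(m^3).
\]
\end{Lemma}

\begin{proof}
Consider the non-increasing Markov chain $M_0=n,M_1,\dots$ which, from the
state $k$, is killed with probability $1/a_k$ and jumps to $k'\ge1$ with
probability $\sum_j\Prob_k(n_j=k')\,a_{k'}/a_k$. These probabilities sum to
1, since $a_k=1+\E_k\sum_ja_{n_j}$. Splitting the sum in \eqref{tau} at the
root shows that $\tau_n$ is distributed as the number $\tau$ of steps of the
chain, the killing step included.

Define the length $\eta$ of a step from $k$ as $\ln(k/k')$ for a jump to
$k'$, and as $\ln k$ for a killing. The successive lengths
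$\eta_0,\dots,\eta_{\tau-1}$ add up to $\ln n$. We claim that for each
integer $p\ge1$, on the event $\{q<\tau\}$,
\begin{equation}\label{steps}
\E(\eta_q^p\mid M_q=k)=\E\xi^p+\Oh(\ell(k)).
\end{equation}
Killing contributes $\ln^pk/a_k=\Oh(\ell(k))$. For $x=k'/k\le1$ we have
$a_{k'}/a_k=x(1+\Oh(\ell(k')))$ and
$\ell(k')\le\ell(k)(1+\ln(1/x))^{1+\epsilon}$. Hence
\[
\frac{a_{k'}}{a_k}\ln^p\frac k{k'}=x\ln^p\frac1x+\Oh(\ell(k)).
\]
Take $k'=n_j$. By \eqref{close} and H\"older continuity, replacing $n_j/k$
by $V_j$ changes the expectation by $\Oh(k^{-1/4})$. Summing over $j$ and
using \eqref{xi} gives \eqref{steps}.

There is $c>0$ such that, from every state, the next step is a killing or
has length at least $c$, with probability at least $c$. For large $k$ this
follows from \eqref{steps} with $p=1,2$ and the Paley--Zygmund inequality.
For bounded $k$ the killing probability suffices. So the time spent in each
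band $\{k:cu\le\ln k<c(u+1)\}$, $u=0,1,\dots$, is dominated by one fixed
geometric variable. Put $A:=\sum_{q<\tau}\ell(M_q)$. Minkowski's inequality,
applied to the sum over the bands, gives
\begin{equation}\label{occupation}
\|\tau\|_6=\Oh(m),\qquad
\|A\|_6\le K\sum_{u\ge0}(1+cu)^{-1-\epsilon}=\Oh(1).
\end{equation}

Now consider the martingale sum
$Q:=\sum_{q<\tau}(\eta_q-\E(\eta_q\mid M_q))$. By \eqref{steps}, we have
$Q=\ln n-\mu\tau+\Oh(A)$, that is,
\begin{equation}\label{Q}
\mu(\tau-m)=-Q+\Oh(A).
\end{equation}
Taking expectations gives $\E\tau=m+\Oh(1)$. By \eqref{steps} again,
\[
\E Q^2=\sigma^2\E\tau+\Oh(\E A)=\sigma^2m+\Oh(1),
\]
and \eqref{rosenthal} gives $\E Q^6\le K(\E\tau^3+\E\tau)=\Oh(m^3)$. Both
claims follow from \eqref{Q} and \eqref{occupation}.
\end{proof}

\begin{Lemma}\label{lemzeta}
There is a constant $\zeta$ such that \eqref{zeta} holds. Consequently,
\[
\E\tau_n=m+1+\zeta/\alpha+o(1).
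\]
\end{Lemma}

\begin{proof}
Let $B(n):=\E\Upsilon(T^n)$, and extend $B$ to $[0,\infty)$ by linear
interpolation, so that $B=0$ on $[0,1]$. Inserting a ball in $T^n$ can only
add vertices. It does so by creating one leaf, or by replacing a leaf with
an independent copy of $T^{s+1}$, at depth at most $H_n+1$. Hence, by
\eqref{height},
\[
0\le B(n+1)-B(n)\le a_{s+1}(\E H_n+1)+B(s+1)\le K\ln(n+2).
\]
Splitting at the root gives $B(n)=a_n-1+\E_n\sum_jB(n_j)$. By the bound on
the increments and \eqref{close}, for real $x\ge1$,
\begin{equation}\label{Brec}
B(x)=\alpha x+\E\sum_jB(xV_j)+\Oh(x\ell(x)).
\end{equation}
Put $R(y):=e^{-y}B(e^y)-\alpha\mu^{-1}y_+$ and $z(y):=R(y)-\E R(y-\xi)$.
Both functions are continuous and vanish for $y\le0$. For $y\ge0$, it
follows from \eqref{Brec}, \eqref{xi} and
$y-\E(y-\xi)_+=\mu-\E(\xi-y)_+$ that
\[
z(y)=\alpha\mu^{-1}\E(\xi-y)_++\Oh(\ell(e^y))=\Oh((1+y)^{-1-\epsilon}).
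\]
Iterating the definition of $z$ gives $R=Uz$. By \eqref{KRT}, $R(y)$ has a
limit $\zeta$ as $y\to\infty$, which is \eqref{zeta}. The last claim follows
from $\E\tau_n=1+B(n)/a_n$ and $a_n=\alpha n(1+o(1/m))$.
\end{proof}

\subsection{Expressing the number of records as a sum over the top levels}

We cut the tree at depth $L:=\lceil7\ln m/\ln(1/\rho)\rceil$, so that
\[
\rho^L\le m^{-7},\qquad L=\Oh(\ln m),\qquad b^L=m^{\Oh(1)} .
\]
Put $y_v:=\ln(mP_v)$ and
\[
Y_n:=\sum_{d(v)<L}mP_ve^{-m\lambda_v}+\mu^{-1}\sum_{d(v)=L}P_vy_v,
\qquad \kappa:=\frac{\sigma^2}{\mu^2}-1-\frac\zeta\alpha .
\]

\begin{Lemma}\label{lemtop}
As $n\to\infty$,
\[
\frac{m^2}{\alpha n}\Big(X_v(T^n)-\frac{\alpha n}m\Big)
=\kappa+\mu^{-1}\ln m-Y_n+o_p(1).
\]
\end{Lemma}

\begin{proof}
In this proof $r$ ranges over the $b^L$ vertices at depth $L$. Let
$\Lambda_r$ be the smallest label of the $L$ strict ancestors of $r$. It is
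exponential with rate $L$ and independent of the tree.

\emph{Step 1: averaging below the cut.} Condition on the split vectors and
labels at depths less than $L$, and on all the $n_r$. The numbers of records
of $T^n$ that lie in the different subtrees $T_r$ are then independent. A
vertex of $T_r$ at depth $L+d-1$ is a record with probability
$\int_0^{\Lambda_r}e^{-dx}\,dx=(1-e^{-d\Lambda_r})/d$. So the number of
records in $T_r$ has conditional mean $G(n_r,\Lambda_r)$, where
$G(0,\lambda):=0$ and
\[
G(k,\lambda):=a_k\,\E\frac{1-e^{-\lambda\tau_k}}{\tau_k},\qquad k\geq1.
\]
This number is at most the size of $T_r$, so by \eqref{height} its
conditional variance is at most $Km^2n_r^2$. By \eqref{squares}, the sum of
these variances has expectation at most $Km^2(\rho^Ln^2+n)=o(n^2/m^4)$.
There are fewer than $b^L$ vertices above the cut. Chebyshev's inequality
therefore gives
\begin{equation}\label{step1}
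X_v(T^n)=\sum_rG(n_r,\Lambda_r)+o_p(n/m^2).
\end{equation}

\emph{Step 2: expanding the mean.} Let $k_0:=n\exp(-m^{1/3})$. The following
estimates are uniform in $k_0\le k\le n$. In this range
$a_k=\alpha k(1+o(1/m))$ and $\ln(n/k)\le m^{1/3}$, so Lemmas \ref{lemdepth}
and \ref{lemzeta} give
\begin{gather*}
\E(\tau_k-m)=1+\zeta/\alpha-\mu^{-1}\ln(n/k)+o(1),\\
\E(\tau_k-m)^2=\mu^{-2}\sigma^2m+o(m),\qquad \E(\tau_k-m)^6=\Oh(m^3).
\end{gather*}
In particular $\Prob(\tau_k<m/2)=\Oh(m^{-3})$. In the identity
\[
\frac1{\tau_k}=\frac1m-\frac{\tau_k-m}{m^2}+\frac{(\tau_k-m)^2}{m^3}
-\frac{(\tau_k-m)^3}{m^3\tau_k},
\]
the last term has modulus at most
$2|\tau_k-m|^3/m^4+\mathbf 1[\tau_k<m/2]$. Hence
\begin{equation}\label{inverse}
\E\frac1{\tau_k}=\frac1m+\frac{\kappa+\mu^{-1}\ln(n/k)+o(1)}{m^2}.
\end{equation}
Let $\Lambda$ be exponential with rate $L$ and independent of $\tau_k$.
Since $e^{-\Lambda x}/x$ decreases in $x$, we can integrate out $\Lambda$
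inside the absolute value:
\begin{align}
\E\Big|\frac{e^{-\Lambda\tau_k}}{\tau_k}-\frac{e^{-\Lambda m}}m\Big|
&=\E\Big|\frac L{\tau_k(\tau_k+L)}-\frac L{m(m+L)}\Big|\nonumber\\
&\le\frac{KL}{m^3}\E|\tau_k-m|+\Prob(\tau_k<m/2)=o(m^{-2}).\label{expo}
\end{align}
For $0\le x\le1$ define
\[
\Gamma(x,\lambda):=\frac xm\big(1-e^{-m\lambda}\big)
+\frac x{m^2}\Big(\kappa+\mu^{-1}\ln\frac1x\Big).
\]
By \eqref{inverse} and \eqref{expo},
$\E|G(k,\Lambda)-\alpha n\Gamma(k/n,\Lambda)|=o(k/m^2)$ for
$k_0\le k\le n$. For $k<k_0$ both terms are $\Oh(k_0)$. Since
$\sum_rn_r\le n$ and $b^Lk_0=o(n/m^2)$, we may replace $G(n_r,\Lambda_r)$ by
$\alpha n\Gamma(n_r/n,\Lambda_r)$ in \eqref{step1}.

Next we replace $n_r/n$ by $P_r$. By \eqref{close} and H\"older continuity,
the total expected error is $\Oh(nb^L\sqrt L\,n^{-1/4})=o(n/m^2)$. As
$\sum_rP_r=1$, we obtain
\begin{multline}\label{step2}
\frac{m^2}{\alpha n}\Big(X_v(T^n)-\frac{\alpha n}m\Big)\\
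=\kappa+\mu^{-1}\ln m-\mu^{-1}\sum_rP_ry_r
-m\sum_rP_re^{-m\Lambda_r}+o_p(1).
\end{multline}

\emph{Step 3: replacing a maximum by a sum.} Write $v<r$ if $v$ is a strict
ancestor of $r$. Then
\[
\sum_{d(v)<L}mP_ve^{-m\lambda_v}-m\sum_rP_re^{-m\Lambda_r}
=m\sum_rP_r\Big(\sum_{v<r}e^{-m\lambda_v}-\max_{v<r}e^{-m\lambda_v}\Big).
\]
This is non-negative and has mean
$m\big(\frac L{m+1}-\frac L{m+L}\big)\le L^2/m\to0$. The lemma now follows
from \eqref{step2}.
\end{proof}

\subsection{The limit law of the sum}

\subsubsection{Theorem \ref{thmY} and the Proof of Theorem \ref{thm}}

\begin{thm}\label{thmY}
For each real $t\neq0$, $\E e^{itY_n}\to e^{\psi(t)}$, where
\[
\psi(t):=-\frac{\pi}{2\mu}|t|-\frac{it}\mu\ln|t|
+it\Big(\frac{2-\gamma}\mu-\frac{\sigma^2+\mu^2}{2\mu^2}\Big).
\]
\end{thm}

We first deduce Theorem \ref{thm}. Since $\ln m=\ln\ln n+\ln\mu^{-1}$,
Lemma~\ref{lemtop} says that
\[
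\frac{m^2}{\alpha n}\big(X_v(T^n)-C_n\big)
=-\Big(Y_n+1-\frac{\sigma^2}{\mu^2}-\mu^{-1}\ln\mu^{-1}\Big)+o_p(1).
\]
By Theorem \ref{thmY} and L\'evy's continuity theorem, the expression in
the large parentheses converges in distribution to $W$, with the stated
constant $C$.

For $X_e$, give each edge the label of its endpoint farther from the root.
Then $X_e(T^n)-X_v(T^n)+1$ counts the record edges whose label exceeds
$\lambda_o$. Given $\lambda_o$, its mean is
$\E(\sum_{v\in T^n,\,v\ne o}e^{-d(v)\lambda_o}/d(v)\mid\lambda_o)$. On the
event $\{\lambda_o\ge m^{-1/2}\}$, whose probability tends to 1, this is at
most
\[
a_n\Big(e^{-(m/2-1)/\sqrt m}+\Prob(\tau_n<m/2)\Big)=\Oh(n/m^3).
\]
Hence $X_e(T^n)-X_v(T^n)=o_p(n/m^2)$, and Theorem \ref{thm} follows.

\subsubsection{Proof of Theorem \ref{thmY}}

Fix $t\ne0$; constants may now depend on $t$. Define
\[
h(y):=\int_0^1\frac{\exp(ite^yu)-1}{e^yu}\,du
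=e^{-y}\int_0^{e^y}\frac{e^{itx}-1}x\,dx .
\]
The first integrand has modulus at most $|t|$. Moreover,
$h(y)=it+\Oh(e^y)$ for $y\le0$, and $h(y)=\Oh((1+y)e^{-y})$ for $y\ge0$.

\emph{Step 1: integrating out the labels.} Let $\mathscr G$ be the
$\sigma$-field generated by all split vectors. The variable
$e^{-m\lambda_v}$ has density $m^{-1}u^{1/m-1}$ on $(0,1)$. Hence
$\E(\exp(itmP_ve^{-m\lambda_v})\mid\mathscr G)=1+w_v$, where
\[
w_v=P_v\int_0^1\frac{\exp(ite^{y_v}u)-1}{e^{y_v}u}\,u^{1/m}\,du
=P_v\big(h(y_v)+\Oh(1/m)\big).
\]
We have $|w_v|\le|t|P_v$, and also
$|w_v|\le m^{-1}\int_0^1\min(|t|m,2/u)\,du=\Oh(m^{-1}\ln m)$. Thus
$\sum_{d(v)<L}|w_v|^2=\Oh(Lm^{-1}\ln m)\to0$. Multiplying over $v$, we get
\begin{equation}\label{cf}
\E\big(e^{itY_n}\mid\mathscr G\big)=\exp(Z_n+o(1)),
\end{equation}
uniformly over the split vectors, where
\[
Z_n:=\sum_{d(v)<L}P_vh(y_v)+it\mu^{-1}\sum_{d(v)=L}P_vy_v .
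\]
The left side of \eqref{cf} is bounded by 1, so it suffices to prove that
$Z_n\to\psi(t)$ in probability.

\emph{Step 2: solving a renewal equation.} Let $f(y):=it\mu^{-1}\min(y,0)$
and
\[
z(y):=h(y)-f(y)+\E f(y-\xi)=
\begin{cases}
h(y)-it,& y\le0,\\
h(y)-it\mu^{-1}\E(\xi-y)_+,& y\ge0 .
\end{cases}
\]
The key renewal theorem applies to $z$. We put $F:=f+Uz$, and claim that
\begin{gather}
F(y)=h(y)+\E F(y-\xi),\label{F1}\\
|F(y)-it\mu^{-1}y|\le Ke^y\quad\text{for all real }y,\label{F2}\\
F(y)\to\psi(t)\quad\text{as }y\to\infty.\label{F3}
\end{gather}
Equation \eqref{F1} holds because $Uz(y)-\E Uz(y-\xi)=z(y)$. For $y\ge0$,
\eqref{F2} holds because $Uz$ is bounded. For $y\le0$ it follows from
$|Uz(y)|\le K\sum_d\E e^{y-S_d}\le Ke^y$. For \eqref{F3}, integration by
parts gives
\[
\int_{\ln\delta}^\infty h(y)\,dy
=h(\ln\delta)+\int_\delta^\infty\frac{e^{itx}-1}{x^2}\,dx .
\]
Subtract $it\ln(1/\delta)=it\int_\delta^1dx/x$ and let $\delta\to0$. Using
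\eqref{stable} and $\int_0^\infty\E(\xi-y)_+\,dy=(\sigma^2+\mu^2)/2$, we
find
\[
\int_{-\infty}^\infty z(y)\,dy
=it-\frac\pi2|t|-it\ln|t|+it(1-\gamma)-it\frac{\sigma^2+\mu^2}{2\mu}
=\mu\psi(t).
\]
Now \eqref{F3} follows from \eqref{KRT}.

\emph{Step 3: telescoping.} Put
\[
\Delta_v:=h(y_v)+\sum_{j=1}^bV_{v,j}F(y_v+\ln V_{v,j})-F(y_v).
\]
Since $y_{vj}=y_v+\ln V_{v,j}$, the terms containing $F$ telescope:
\begin{equation}\label{telescope}
\sum_{d(v)<L}P_vh(y_v)+\sum_{d(v)=L}P_vF(y_v)
=F(\ln m)+\sum_{d(v)<L}P_v\Delta_v .
\end{equation}
By \eqref{F2}, the left side differs from $Z_n$ by at most
$Km\sum_{d(v)=L}P_v^2$, whose mean is at most $Km\rho^L\to0$. By \eqref{F3},
$F(\ln m)\to\psi(t)$. It remains to show that the last sum in
\eqref{telescope} tends to 0.

By \eqref{F1} and \eqref{xi}, $\Delta_v$ has mean zero given all split
vectors other than $\mathcal V_v$. Also, $P_w\Delta_w$ depends on
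$\mathcal V_v$ only if $v$ is $w$ or an ancestor of $w$. The terms
$P_v\Delta_v$ are therefore orthogonal, and
\[
\E\Big|\sum_{d(v)<L}P_v\Delta_v\Big|^2\le\sum_v\E\big(P_v^2|\Delta_v|^2\big).
\]
The $\Delta_v$ are bounded uniformly in $v$ and $n$, because $|h|\le|t|$,
$|F(y)-F(y')|\le K(1+|y-y'|)$ and $\sum_jV_j\ln(1/V_j)\le\ln b$. For each
fixed $v$ we have $y_v\to\infty$ almost surely as $n\to\infty$, so
$\Delta_v\to0$ by \eqref{F3}. Finally,
$\sum_v\E P_v^2\le1/(1-\rho)$ by \eqref{squares}. Dominated convergence shows
that the right side tends to 0. This proves Theorem \ref{thmY}, and with it
Theorem~\ref{thm}. \qed

\end{document}
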